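\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RHom}{\mathbf R\mathcal Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
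\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Derived invariance of the Albanese cohomology ranks]{A short proof of the derived invariance of the Albanese cohomology ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caucci and Pareschi proved that the numbers $h^i(\Alb X,{a_X}_*\omega_X\otimes P_\alpha)$, where $a_X$ is the Albanese map of a smooth complex projective variety $X$, are preserved by derived equivalences. We give a short proof of their theorem. The trace of the family of autoequivalences parametrized by $\Aut^0X\times\Pic^0X$ is invariant under conjugation, and the numbers in question can be read off from the local Betti numbers of its top cohomology sheaf. The argument does not use the Iitaka fibration, the Chen-Jiang decomposition or the BGG correspondence.
\end{abstract}

\maketitle

\setlength{\parskip}{.1in}

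\section{Introduction}

The subject of this note is a theorem of Caucci and Pareschi \cite{cp} on the behaviour under derived equivalence of the ranks
\[
h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha).
\]
Here $X$ is a smooth complex projective variety, $a_X:X\to\Alb X$ is its Albanese map, and $P_\alpha$ is the line bundle, on $\Alb X$ or on $X$, given by a point $\alpha\in\Pic^0X$.

To state it, put $G_X=\Aut^0X\times\Pic^0X$. By a theorem of Rouquier \cite{rouquier}, conjugation by an exact equivalence $\varphi:\D(X)\to\D(Y)$ of bounded derived categories of coherent sheaves gives an isomorphism of algebraic groups
\[
\overline\varphi:G_X\longrightarrow G_Y.
\]
In general $\overline\varphi$ mixes the two factors.

\begin{theoremalpha}[Caucci-Pareschi]\label{main}
Let $\alpha\in\Pic^0X$ and write $\overline\varphi(\id_X,\alpha)=(\psi,\beta)$.

\noindent\emph{(a)} If $\psi\ne\id_Y$, then $h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha)=0$ for all $i\ge0$.

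\noindent\emph{(b)} If $\psi=\id_Y$, then for all $i\ge 0$
\[
h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha)=h^i(\Alb Y,\,{a_Y}_*\omega_Y\otimes P_\beta).
\]
\end{theoremalpha}

This is the main theorem of \cite{cp}, with no restriction on $X$, $i$ or $\alpha$. The case $i=0$ was proved earlier by Lombardi \cite{lombardi}. For a sheaf $\cF$ on $X$ or on $\Alb X$, let $V^i_r(\cF)\subseteq\Pic^0X$ be the set of those $\alpha$ with $h^i(\cF\otimes P_\alpha)\ge r$. The following consequence, also from \cite{cp}, settles conjectures of Popa \cite{popa} and Lombardi-Popa \cite{lopo} in the case of maximal Albanese dimension, that is, when $\dim a_X(X)=\dim X$.

\begin{corollaryalpha}[Caucci-Pareschi]\label{cor}
For $i\ge0$ and $r\ge1$ the isomorphism $\overline\varphi$ identifies $V^i_r({a_X}_*\omega_X)$ with $V^i_r({a_Y}_*\omega_Y)$. If $X$ has maximal Albanese dimension, then so does $Y$, the loci $V^i_r(\omega_X)$ and $V^i_r(\omega_Y)$ are identified as well, and $h^{0,j}(X)=h^{0,j}(Y)$ for all $j$.
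\end{corollaryalpha}

The proof in \cite{cp} handles the mixing of the factors by finding a subvariety of $\Pic^0X$ which is not mixed, namely the Picard variety of the base of the Iitaka fibration, and by descending the summands of ${a_X}_*\omega_X$ to its dual. This requires the structure of the pluricanonical non-vanishing loci \cite{hps} and the Chen-Jiang decomposition \cite{cj,pps}. The passage from $i=0$ to all $i$ then uses the module structure of twisted Hochschild homology \cite{lombardi}, Koll\'ar's decomposition theorem, and the regularity theorem of \cite{lps}, which rests on Green-Lazarsfeld linearity and the BGG correspondence. Later Caucci, Lombardi and Pareschi \cite{clp} proved a finer result, on the whole algebra $\bigoplus_m{a_X}_*\omega_X^m$, from which Theorem \ref{main} can be recovered. They compare the direct images through their Fourier-Mukai transforms. Their argument also goes through the Iitaka fibration, the pluricanonical loci and the Chen-Jiang decomposition.

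Our proof does not separate the factors and works on all of $G_X$. The action of $G_X$ on $\D(X)$ has a character, which is a complex of sheaves on $G_X$. Let $\cC_X$ be its cohomology sheaf in degree $\dim X$. Characters are invariant under conjugation, so $\overline\varphi$ identifies the stalks of $\cC_X$ and $\cC_Y$. On the other hand $\cC_X$ is computed on fixed loci. One finds that it is supported on $\{\id_X\}\times\Pic^0X$, and that the ranks in its minimal free resolution at $(\id_X,-\alpha)$ are the coefficients of
\[
(1+t)^{\dim\Aut^0X}\sum_{i\ge0}h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha)\,t^i.
\]
Theorem \ref{main} follows by cancelling the first factor.

Apart from textbook material and the theorems of Orlov and Rouquier, which underlie the definition of $\overline\varphi$, we use two results: Hacon's generic vanishing theorem, and the invariance of $\dim\Aut^0X$, due to Popa and Schnell. Both are also used in \cite{cp}, the second in the equivalent form $\dim\Alb X=\dim\Alb Y$. None of the ingredients of \cite{cp} listed above is needed, and the case $i=0$ is not assumed.

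Several of the ideas come from earlier work. Characters of group actions on categories, and their relation with fixed loci, are developed by Ganter-Kapranov \cite{gk} and Ben-Zvi and Nadler \cite{bzn}. Comparing only the fibres of $\cC_X$ and $\cC_Y$ is essentially Lombardi's proof of the case $i=0$. Rouquier's relation is used in families, over subvarieties of $\Pic^0X$ which are not mixed, in \cite{clp,lo,cl}, and the use of the Fourier-Mukai transform of the direct image is as in \cite{hacon,clp}. What we add is the use of the stalks of $\cC_X$ as modules over the local rings of the whole group, and their computation in Step 3 of \S\ref{proof}.

Throughout, $X$ and $Y$ are smooth connected projective varieties over $\CC$ and $d=\dim X$. Points are closed points and equivalences are $\CC$-linear. If $K$ is a complex on a scheme over $S$ and $s\in S$, then $K|_s$ is its derived restriction to the fibre over $s$. The normalized Poincar\'e bundle on $\Alb X\times\Pic^0X$ and its pullbacks to $X\times\Pic^0X$ and $X\times G_X$ are all denoted by $\cP$.

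\section{Preliminary material on equivalences, generic vanishing and vector fields}\label{prel}

Everything in this section is known. We state the results we quote, and prove two lemmas in the form in which we need them.

\noindent\textbf{Equivalences. }
By Orlov's theorem, an exact equivalence between derived categories of smooth projective varieties is an integral functor, whose kernel is unique up to isomorphism. Composition of functors corresponds to convolution of kernels, and derived equivalent varieties have the same dimension (see \cite{huybrechts}, Theorem 5.14 and Propositions 5.10 and 4.1).

Recall that $\Aut^0X$ is a smooth algebraic group with Lie algebra $H^0(X,T_X)$. A point $g=(f,\alpha)$ of $G_X$ gives the autoequivalence $\rho_X(g)=f_*(P_\alpha\otimes-)$ of $\D(X)$, with kernel $(\id_X,f)_*P_\alpha$.

\begin{theorem}\label{rps}
Let $\varphi:\D(X)\to\D(Y)$ be an exact equivalence.

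\noindent\emph{(a) (Rouquier, \cite{rouquier} Th\'eor\`eme 4.18; see also \cite{ps1} \S3.)} There is an isomorphism of algebraic groups $\overline\varphi:G_X\to G_Y$ such that $\varphi\circ\rho_X(g)\circ\varphi^{-1}\cong\rho_Y(\overline\varphi(g))$ for all $g\in G_X$.

\noindent\emph{(b) (Popa-Schnell, \cite{ps1} Corollary B.)} $\dim\Aut^0X=\dim\Aut^0Y$.
\end{theorem}

\noindent\textbf{Generic vanishing and Betti numbers. }
Let $A=\Alb X$. For $F\in\D(A)$ put
\[
\FM(F)=\R p_{2*}\bigl(p_1^*\RHom(F,\OO_A[\dim A])\otimes\cP\bigr)\in\D(\Pic^0X).
\]
This is a contravariant exact functor. Base change and Serre duality give
\begin{equation}\label{fibre}
H^{-i}\bigl(\FM(F)|_{-\alpha}\bigr)\cong H^i(A,F\otimes P_\alpha)^\vee.
\end{equation}
Hacon deduced the following from Koll\'ar's vanishing theorem.

\begin{theorem}[\cite{hacon}, Theorem 1.2 and the proof of Theorem 4.1]\label{gv}
The complex $\FM({a_X}_*\omega_X)$ is a sheaf in degree $0$.
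\end{theorem}

For a coherent sheaf $\cF$ on a smooth quasi-projective variety $S$ and a point $s\in S$, define the \emph{Betti polynomial}
\[
b_s(\cF)=\sum_{i\ge0}\dim\Tor_i^{\OO_{S,s}}(\cF_s,\CC)\,t^i=\sum_{i\ge0}\dim H^{-i}(\cF|_s)\,t^i.
\]
Its coefficients are the ranks in the minimal free resolution of the stalk $\cF_s$. By Nakayama's lemma it is zero as soon as the fibre $\cF\otimes\CC(s)$ is zero.

\begin{lemma}\label{betti}
Let $\cQ_X=R^dp_*\cP$, where $p:X\times\Pic^0X\to\Pic^0X$ is the projection. Then for all $\alpha\in\Pic^0X$
\[
b_{-\alpha}(\cQ_X)=\sum_{i\ge0}h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha)\,t^i.
\]
\end{lemma}

\begin{proof}
By (\ref{fibre}) it is enough to show that $\cQ_X\cong\FM({a_X}_*\omega_X)$. Grothendieck duality gives $\RHom(\R{a_X}_*\omega_X,\OO_A[\dim A])\cong\R{a_X}_*\OO_X[d]$, and hence $\FM(\R{a_X}_*\omega_X)\cong\R p_*\cP[d]$. If $N$ is the cone of ${a_X}_*\omega_X\to\R{a_X}_*\omega_X$, we get an exact triangle
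\[
\FM(N)\longrightarrow\R p_*\cP[d]\longrightarrow\FM({a_X}_*\omega_X)\longrightarrow\FM(N)[1].
\]
The cohomology of $N$ lies in degrees $\ge1$. By (\ref{fibre}) and Nakayama's lemma, that of $\FM(N)$ lies in degrees $\le-1$. So the second arrow is an isomorphism on $\cH^0$, and Theorem \ref{gv} concludes the proof.
\end{proof}

\noindent\textbf{Vector fields. }
The next argument is classical (compare \cite{matsumura}).

\begin{lemma}\label{fields}
If $H^0(X,\omega_X\otimes P_\alpha)\ne0$ for some $\alpha\in\Pic^0X$, then a non-zero global vector field on $X$ vanishes nowhere.
\end{lemma}

\begin{proof}
Suppose that a non-zero vector field vanishes at $x$. Then the stabilizer of $x$ in $\Aut^0X$ has positive dimension. It acts faithfully on $\OO_{X,x}/\mathfrak m_x^k$ for $k\gg0$, so it is a linear group, and it contains a copy of $\mathbb G_a$ or $\mathbb G_m$. The general orbit of this subgroup is a rational curve, so $X$ is uniruled. Therefore a general point of $X$ lies on a free rational curve (\cite{debarre} \S4.2). On such a curve $\omega_X$ has negative degree and $P_\alpha$ has degree zero. Hence every section of $\omega_X\otimes P_\alpha$ is zero.
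\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent\textbf{Preliminaries: the character. }
Let $\delta:X\times G_X\to X\times X\times G_X$ be the diagonal embedding and $\pi:X\times G_X\to G_X$ the projection. The \emph{trace} of a family of kernels $K\in\D(X\times X\times G_X)$ is
\[
\Tr K=\R\pi_*\mathbf L\delta^*K\in\D(G_X).
\]
Consider the closed embedding
\[
\gamma:X\times G_X\to X\times X\times G_X,\qquad(x,f,\alpha)\mapsto(x,f(x),f,\alpha).
\]
The sheaf $\cK_X=\gamma_*\cP$ is flat over $G_X$, and $\cK_X|_g$ is the kernel of $\rho_X(g)$. The character mentioned in the introduction is $\Tr\cK_X$, and we put
\[
\cC_X=\cH^d(\Tr\cK_X).
\]

\noindent\textbf{Step 1.} \emph{The sheaves $\cC_X$ and $\overline\varphi^*\cC_Y$ are locally isomorphic. In particular $b_g(\cC_X)=b_{\overline\varphi(g)}(\cC_Y)$ for all $g\in G_X$.}

\begin{proof}
Identify $G_X$ and $G_Y$ by $\overline\varphi$ and call this group $G$. In this proof all functors are derived. Let $\cE\in\D(X\times Y)$ and $\cE'\in\D(Y\times X)$ be the kernels of $\varphi$ and $\varphi^{-1}$. On $Y\times X\times X\times Y\times G$, with coordinates $(y_1,x_1,x_2,y_2,g)$, form the complex
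\[
\cE'(y_1,x_1)\otimes\cK_X(x_1,x_2,g)\otimes\cE(x_2,y_2),
\]
where the variables indicate the projection along which each factor is pulled back. Let $\cK'$ be its direct image on $Y\times Y\times G$.

By base change, $\Tr\cK'$ is obtained by setting $y_1=y_2=y$ in this complex and pushing forward to $G$. Push forward along $y$ first. The direct image of $\cE(x_2,y)\otimes\cE'(y,x_1)$ is the kernel of $\varphi^{-1}\circ\varphi$, that is, the structure sheaf of the diagonal $x_1=x_2$. So the projection formula gives
\[
\Tr\cK'\cong\Tr\cK_X.
\]

As $\dim Y=d$, it remains to show that $\cK'\cong\cK_Y$ locally over $G$. This is the usual seesaw argument. By base change $\cK'|_g$ is the kernel of $\varphi\circ\rho_X(g)\circ\varphi^{-1}$. Hence $\cK'|_g\cong\cK_Y|_g$ for every $g$, by Theorem \ref{rps}(a) and the uniqueness of kernels. Let $M\in\D(G)$ be the direct image of $\RHom(\cK_Y,\cK')$, so that
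\[
H^j(M|_g)\cong\mathrm{Ext}^j(\cK_Y|_g,\cK'|_g).
\]
Since $\cK_Y|_g$ is a line bundle on a graph, this space is zero for $j<0$ and one-dimensional for $j=0$.

Fix $g_0\in G$. On an affine neighbourhood $U$ of $g_0$, represent $M$ by a finite complex $L^\bullet$ of free modules whose differentials vanish at $g_0$. Then $L^j=0$ for $j<0$, and $L^0$ has rank one. The differential $L^0\to L^1$ has a non-zero kernel at every point of $U$. Since $U$ is reduced, this differential is zero. Thus $H^0(U,M)\to H^0(M|_{g_0})$ is surjective, which means that an isomorphism $\cK_Y|_{g_0}\to\cK'|_{g_0}$ extends to a morphism $\cK_Y\to\cK'$ over $U$. The support of its cone is closed and misses $Y\times Y\times\{g_0\}$. Since $Y\times Y$ is proper, the cone vanishes after shrinking $U$.
\end{proof}

\noindent\textbf{Step 2.} \emph{Let $W\subseteq X\times G_X$ be the closed subscheme defined by the equation $f(x)=x$. Then $\cC_X\cong R^d\pi_*(\cP\otimes\OO_W)$, and $b_{(f,\alpha)}(\cC_X)=0$ if $f\ne\id_X$.}

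\begin{proof}
The cohomology of $\mathbf L\delta^*\cK_X$ lies in degrees $\le0$, and in degree $0$ it is $\delta^*\gamma_*\cP=\cP\otimes\OO_W$. Since $R^j\pi_*=0$ for $j>d$, the first assertion follows. For the same reason $R^d\pi_*$ is right exact, so it commutes with restriction to fibres, with no flatness assumption on the sheaf. Therefore
\begin{equation}\label{fixed}
\cC_X\otimes\CC(f,\alpha)\cong H^d(X,P_\alpha\otimes\OO_{X^f}),
\end{equation}
where $X^f$ is the fixed scheme of $f$. If $f\ne\id_X$, then $\dim X^f<d$ and this space is zero.
\end{proof}

\noindent\textbf{Step 3.} \emph{Let $n=\dim\Aut^0X$. For all $\alpha\in\Pic^0X$}
\[
b_{(\id_X,-\alpha)}(\cC_X)=(1+t)^n\sum_{i\ge0}h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha)\,t^i.
\]

\begin{proof}
By Lemma \ref{betti}, the right hand side is $(1+t)^n\,b_{-\alpha}(\cQ_X)$. By (\ref{fixed}), base change and Serre duality, the fibres of $\cC_X$ at $(\id_X,-\alpha)$ and of $\cQ_X$ at $-\alpha$ are both dual to $H^0(X,\omega_X\otimes P_\alpha)$. If this space is zero, both sides vanish. So we may assume that it is non-zero, and Lemma \ref{fields} applies.

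The scheme $W$ contains the smooth variety $Z=X\times\{\id_X\}\times\Pic^0X$. At a point of $Z$ lying over $x\in X$, the Zariski tangent space of $W$ is
\[
\{(u,v,w)\in T_xX\oplus H^0(X,T_X)\oplus H^1(X,\OO_X)\ :\ u+v(x)=u\}.
\]
By Lemma \ref{fields} the condition means $v=0$. So $W$ has the same tangent space as its smooth subscheme $Z$ at every point of $Z$. It follows that $W$ is smooth of dimension $\dim Z$ at these points, and that $W=Z$ as schemes in a neighbourhood of $Z$. Since $X$ is proper, we can take this neighbourhood of the form $X\times U$, with $U\subseteq G_X$ open and containing $\{\id_X\}\times\Pic^0X$. By Step 2,
\[
\cC_X\cong\CC(\id_X)\boxtimes\cQ_X\qquad\text{on }U.
\]
The minimal free resolution of the skyscraper sheaf $\CC(\id_X)$ on the smooth $n$-dimensional variety $\Aut^0X$ is the Koszul complex, so its Betti polynomial is $(1+t)^n$. By the K\"unneth formula, Betti polynomials multiply under $\boxtimes$.
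\end{proof}

\noindent\textbf{Step 4.} \emph{End of the proof. }
Let $\overline\varphi(\id_X,\alpha)=(\psi,\beta)$. Taking inverses, $\overline\varphi(\id_X,-\alpha)=(\psi^{-1},-\beta)$. Steps 1 and 3 give
\[
(1+t)^n\sum_{i\ge0}h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha)\,t^i=b_{(\psi^{-1},-\beta)}(\cC_Y).
\]
If $\psi\ne\id_Y$, the right hand side is zero by Step 2 for $Y$. This proves (a). If $\psi=\id_Y$, then by Step 3 for $Y$ and Theorem \ref{rps}(b) it equals
\[
(1+t)^n\sum_{i\ge0}h^i(\Alb Y,\,{a_Y}_*\omega_Y\otimes P_\beta)\,t^i.
\]
Dividing by $(1+t)^n$ proves (b). \qed

\section{Application to support loci and Hodge numbers: Corollary \ref{cor}}

\noindent\textbf{Proof of Corollary \ref{cor}. }
The first assertion is Theorem \ref{main}, applied to $\varphi$ and to $\varphi^{-1}$. Suppose that $X$ has maximal Albanese dimension. Then $R^j{a_X}_*\omega_X=0$ for $j>0$ by Grauert-Riemenschneider vanishing, so for all $i$ and $\alpha$
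\begin{equation}\label{gr}
h^i(X,\omega_X\otimes P_\alpha)=h^i(\Alb X,\,{a_X}_*\omega_X\otimes P_\alpha).
\end{equation}
For $i=d$ and $\alpha=0$, Theorem \ref{main} now gives $h^d(\Alb Y,{a_Y}_*\omega_Y)=1$, which forces $\dim a_Y(Y)=d$. Hence (\ref{gr}) holds for $Y$ too. The remaining assertions follow from Theorem \ref{main} and the equality $h^{0,j}(X)=h^{d-j}(X,\omega_X)$. \qed

\begin{remark}
The same proof gives Theorem \ref{main} with $\omega_X^m$ and $\omega_Y^m$ in place of $\omega_X$ and $\omega_Y$, for every $m\ge1$. (This can also be deduced from \cite{clp}.) One replaces $\cP$ by $\cP\otimes\omega_X^{1-m}$ in the definitions of $\cQ_X$ and $\cK_X$. Step 1 still applies because equivalences commute with Serre functors, and the proof of Lemma \ref{fields} works for $\omega_X^m$. Theorem \ref{gv} is replaced by the theorem of Popa and Schnell that $\FM({a_X}_*\omega_X^m)$ is a sheaf in degree $0$ (\cite{ps2} Theorem 1.10).
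\end{remark}

\end{document}
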